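\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{ht}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
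\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Representation Stability for Chains of Varieties]{Alexander Duality and Representation Stability for Sym-invariant Chains of Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finitely generated $\Sym$-invariant chain $(X_n)$ of complex varieties, whose coordinates may carry any number of indices, we study the Borel--Moore homology of $X_n$ at a fixed distance from the top degree. This is the cohomology of $X_n$ if $X_n$ is smooth, and it is Alexander dual to the cohomology of the complement if $X_n$ lies in an affine space. We prove that these groups form a finitely generated $\FI$-module whenever $X_0$ is integral and the maps $X_{n+1}\to X_n$ are flat with integral fibers. In particular, the corresponding Betti numbers are eventually polynomial in $n$. The main tool is a Cauchy--Schwarz inequality for the first non-vanishing cohomological degree of a local system. It yields a linear vanishing range for tensor products of local systems indexed by a hypergraph. As an application, the varieties defined by any $\Sym$-invariant prime ideal become representation stable after finitely many orbits of polynomials are inverted.
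\end{abstract}
\maketitle

\section{Introduction}

We consider sequences of complex varieties $X_n$ with an action of the symmetric group $\Sym(n)$ and compatible maps $X_{n+1}\to X_n$ that forget an index. We call them \emph{$\Sym$-invariant chains of varieties} (see Definition~\ref{def:chain}). The basic examples are the zero sets $V(I_n)$ of ideals
\[
I_n\subseteq R_n=\CC[x_{l,j_1,\dots,j_d}\mid l\in[c],\ j_1,\dots,j_d\in[n]]
\]
with $\Sym(n)(I_m)\subseteq I_n$ for $m\le n$. Here $\Sym(n)$ permutes the indices $j_1,\dots,j_d$, and $d$ is called the \emph{width}. In width one, such a chain of ideals is generated by finitely many orbits \cite{Co,AH,HS}, and a good deal is known about $V(I_n)$ for large $n$. Its dimension is linear in $n$ for graded ideals \cite{NR}. The number of orbits of its irreducible components is a quasi-polynomial by a theorem of Draisma, Eggermont and Farooq \cite{DEF}. For squarefree monomial ideals, Almousa, Bruegge, Juhnke-Kubitzke, Nagel and Pevzner \cite{ABJNP} showed, by describing the generators of the Alexander duals $I_n^\vee$, that this number is a polynomial, and so is the number of orbits of components of maximal dimension. In width at least two, Noetherianity up to symmetry fails \cite{AH}, and few general results are available.

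The components of maximal dimension are only the first of a sequence of topological invariants. For a variety $Y$, set
\[
\HH^i(Y)=H^{\BM}_{2\dim Y-i}(Y;\QQ).
\]
Then $\HH^0(Y)$ has these components as a basis. If $Y$ is smooth and connected, then $\HH^i(Y)=H^i(Y;\QQ)$. If $Y\subseteq\CC^N$ is closed of codimension $h$, then Alexander duality identifies $\HH^i(Y)$ with $\widetilde H^{2h-1+i}(\CC^N-Y;\QQ)$. It is natural to ask which properties of the equations of a chain force $\HH^i(X_n)$ to become predictable for all $i$. The strongest usual form of predictability is finite generation as an $\FI$-module in the sense of Church, Ellenberg and Farb \cite{CEF}. Our main result derives it from a hypothesis on the fibers alone, in every width.

\begin{theorem}\label{thm:main}
Let $X=(X_n)$ be a finitely generated $\Sym$-invariant chain of complex varieties. Assume that $X_0$ is integral and that each map $X_{n+1}\to X_n$ is flat, with fibers that are integral or empty. Then $\HH^i(X)$ is a finitely generated $\FI$-module for every $i\ge0$.

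In particular, for $n\gg0$ the dimension of $\HH^i(X_n)$ is a polynomial in $n$, and the multiplicities of the irreducible representations of $\Sym(n)$ in $\HH^i(X_n)$ stabilize.
\end{theorem}

For affine varieties, finite generation of the chain means that the coordinate rings form a finitely generated $\FI$-algebra in the sense of \cite{NR2}. No finiteness of the relations is assumed. In the smooth case, the theorem says that a finitely generated chain of smooth connected varieties, whose maps are smooth with connected fibers, has representation stable cohomology. Neither finite generation nor irreducibility of the fibers can be omitted (see Example~\ref{ex:sharp}).

Results of this kind have been proved for particular families. These include configuration spaces \cite{Ch,CEF,FW}, moduli of pointed curves \cite{JR}, complements of linear subspace arrangements \cite{Ga}, and orbit configuration spaces \cite{BG}. The closest predecessor is a theorem of Petersen \cite{Pe} on the Borel--Moore homology of open subsets of $M^n$ defined by finitely many forbidden configurations. The principal new difficulty in Theorem~\ref{thm:main} is that, from width two on, $X_n$ can be a cover of such a space of degree $2^{\binom n2}$ or more, with arbitrary monodromy groups (see Example~\ref{ex:covers}). Kordek and Margalit \cite{KM}, who treated the first homology of one such cover, point out that a general theory is missing even for covers of configuration spaces. On the other hand, our theorem is confined to rational coefficients and gives no explicit stable range. It does not contain the results of \cite{ABJNP,DEF}, which concern reducible varieties.

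For chains of ideals we obtain the following statement.

\begin{cor}\label{cor:ideals}
Let $(I_n)$ be a $\Sym$-invariant chain of prime ideals of any width. Assume that $V(I_{n+1})\to V(I_n)$ is flat with integral or empty fibers for $n\gg0$. Then, for each $i\ge0$, the reduced Betti number of the complement of $V(I_n)$ in degree $2\height I_n-1+i$ is eventually a polynomial in $n$.
\end{cor}

Moreover, the hypothesis of Theorem~\ref{thm:main} always holds generically. This gives a result with no assumption on the fibers.

\begin{theorem}\label{thm:generic}
Let $I$ be any $\Sym(\infty)$-invariant prime ideal of $\bigcup_nR_n$, of any width, and set $I_n=I\cap R_n$. There are finitely many polynomials outside $I$ with the following property. If $X_n^\circ\subseteq V(I_n)$ is the open set on which none of their translates in $R_n$ vanishes, then $X^\circ_n$ is smooth for $n\gg0$, and $H^i(X^\circ;\QQ)$ is a finitely generated $\FI$-module for every $i\ge0$.
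\end{theorem}

The proofs rest on two results of independent interest. The first is an inequality for the least degree $\nu$ in which a local system has cohomology (Theorem~\ref{thm:CS}). For a smooth morphism $W\to B$ and a local system $\cL$ of finite monodromy on $W$, it bounds $\nu$ of any twist of $\cL$ by a local system on $B$ from below by half of $\nu(W\times_BW,\cL\boxtimes\cL)$. This is a topological form of the Cauchy--Schwarz inequality, with polarizations in the role of the positivity of squares.

The second is a vanishing theorem (Theorem~\ref{thm:vanishing}). Attach a local system of finite monodromy to each edge of a hypergraph with edges of size at most $k$. If $m$ disjoint edges of size $k$ carry local systems that are \emph{uniform} in a suitable sense, then the tensor product has no cohomology in degrees below $m/(k2^{k-1})$, whatever the other local systems are. The way we iterate the Cauchy--Schwarz inequality, and the notion of uniformity, are modeled on the box norms of hypergraph regularity \cite{Go}. Moments have also been used to control the cohomology of families of character sums, for instance in \cite{Xu}.

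The article is organized as follows. Section~\ref{sec:CS} contains the Cauchy--Schwarz inequality. Section~\ref{sec:chains} introduces chains of varieties and studies the removal of finitely many orbits of subvarieties. The vanishing theorem is proved in Section~\ref{sec:vanishing}. In Section~\ref{sec:coordinates} we show that every chain is generically a finite cover of a chain of affine spaces. These results are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:ideals}. The last section contains the proof of Theorem~\ref{thm:generic} and examples.

\section{A Cauchy--Schwarz Inequality for Local Systems}\label{sec:CS}

A \emph{variety} is a reduced separated scheme of finite type over $\CC$. Points are closed points and fibers are scheme-theoretic. Homology and cohomology are taken in the analytic topology. Local systems are local systems of finite-dimensional $\QQ$-vector spaces, and we call one \emph{finite} if its monodromy group is finite. Finite local systems are semisimple and self-dual. On a smooth irreducible variety, passing to a dense open subset changes neither the homomorphisms between local systems nor their subsystems.

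\subsection{The inequality}

\begin{notation}\label{not:strata}
For a local system $\cL$ on $W$, set
\[
\nu(W,\cL)=\inf\{j\mid H^j(W,\cL)\ne0\}\in\{0,1,\dots,\infty\}.
\]
Let $f\colon W\to B$ be a smooth morphism to a smooth irreducible variety, and let $\cL$ be a finite local system on $W$. Every morphism of varieties is a topologically locally trivial fibration over a dense Zariski open subset of its target \cite[Corollaire 5.1]{Ve}. Hence there are closed subsets $B=B_0\supseteq B_1\supseteq\cdots$ such that $B_p-B_{p+1}$ is smooth of pure codimension $p$ or empty, and $f$ is locally trivial over it. We call the connected components $Z$ of these differences \emph{strata}, and put $c(Z)=\nu(f^{-1}(b),\cL)$ for any $b\in Z$.
\end{notation}

\begin{lemma}\label{lem:fibers}
Adopt Notation~\ref{not:strata}. If $\cE$ is a local system on an open subset $B^\circ\subseteq B$, then
\[
\nu\big(f^{-1}(B^\circ),\cL\otimes f^*\cE\big)\ \ge\ \min_Z\big(2\codim Z+c(Z)\big).
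\]
In particular, if the cohomology of $\cL$ vanishes in degrees at most $i$ on every fiber, then it does so on $W$.
\end{lemma}

\begin{proof}
The preimage of $Z\cap B^\circ$ is smooth of codimension $\codim Z$. By the Leray spectral sequence, it has no cohomology in degrees below $c(Z)$. By the Thom isomorphism, the cohomology with supports in it vanishes in degrees below $2\codim Z+c(Z)$. Now use the long exact sequences of the filtration by the sets $f^{-1}(B_p)$.
\end{proof}

\begin{lemma}\label{lem:polarization}
Let $Z$ be a stratum with $c=c(Z)<\infty$, and let $\cV$ be the local system on $Z$ with stalks $H^c(f^{-1}(b),\cL)$. Then $H^0(Z,\cV\otimes\cV)\neq0$.
\end{lemma}

\begin{proof}
We may replace $Z$ by a dense open subset. Choose a finite Galois cover $W'\to f^{-1}(Z)$ that trivializes $\cL$, with group $G$, and let $g\colon W'\to Z$ be the composite. Then $\cV$ is the summand of some $(R^cg_*\QQ)^{\oplus r}$ cut out by an idempotent matrix over $\QQ[G]$. After shrinking $Z$, the sheaf $R^cg_*\QQ$ underlies a graded-polarizable variation of mixed Hodge structure, functorially in $g$ (see \cite{De,Sa}). So does $\cV$. The lowest nonzero step $\cV'$ of its weight filtration is polarizable, and thus carries a flat nondegenerate bilinear form. The inverse of this form is a nonzero section of $\cV'\otimes\cV'\subseteq\cV\otimes\cV$.
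\end{proof}

\begin{theorem}[Cauchy--Schwarz Inequality]\label{thm:CS}
Adopt Notation~\ref{not:strata}. For every local system $\cE$ on an open subset $B^\circ\subseteq B$, one has
\[
\nu\big(f^{-1}(B^\circ),\cL\otimes f^*\cE\big)\ \ge\ \tfrac12\,\nu\big(W\times_BW,\cL\boxtimes\cL\big).
\]
\end{theorem}

\begin{proof}
Set $\mu=\min_Z(\codim Z+c(Z))$. By Lemma~\ref{lem:fibers}, the left side is at least $\mu$. So we may assume that $\mu<\infty$, and it suffices to show that $H^{2\mu}(W\times_BW,\cL\boxtimes\cL)\ne0$.

For a locally closed subset $C\subseteq B$, write $H^j_C$ for the cohomology of $\cL\boxtimes\cL$ with supports in the preimage of $C$ in $W\times_BW$. Let $Z$ be a stratum. By the Thom isomorphism, the Leray spectral sequence and the K\"unneth formula, $H^j_Z$ vanishes for $j<2(\codim Z+c(Z))$. In degree $2(\codim Z+c(Z))$ it equals $H^0(Z,\cV\otimes\cV)$, which is nonzero by Lemma~\ref{lem:polarization}.

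Among the strata attaining $\mu$, choose one of maximal codimension $p$. Then $H^{2\mu}_{B_p-B_{p+1}}\ne0$. The strata in $B_{p+1}$ do not attain $\mu$, so $H^j_{B_{p+1}}=0$ for $j\le2\mu+1$. Hence $H^{2\mu}_{B_p}\cong H^{2\mu}_{B_p-B_{p+1}}$. No stratum contributes in a degree below $2\mu$, so $H^{2\mu-1}_{B-B_p}=0$. Therefore $H^{2\mu}_{B_p}$ injects into $H^{2\mu}_B$.
\end{proof}

\subsection{Invariants in families}

The next lemma shows that a jump in the space of invariants is always detected by just two of the polynomials that define a family. The \emph{type} of a nonzero polynomial is the pair consisting of its degree and the degree of its squarefree part. The zero polynomial has a type of its own. In a family of polynomials, the type is a constructible function of the parameter.

\begin{lemma}[Rigidity Lemma]\label{lem:rigidity}
Let $B$ and $Y$ be affine spaces, let $f=\prod_\alpha f_\alpha$ be a product of polynomials on $B\times Y$, and let $\cL$ be a finite local system on $\{f\ne0\}$. Set $F_b=\{y\in Y\mid f(b,y)\ne0\}$. Assume that $b\in B$ is such that, for all $\alpha$ and $\beta$, the polynomial $f_\alpha f_\beta(b,\cdot)$ has the same type as $f_\alpha f_\beta(b',\cdot)$ for general $b'\in B$. Then
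\[
\dim H^0(F_b,\cL)\le\dim H^0(F_{b'},\cL)\quad\text{for general }b'\in B.
\]
\end{lemma}

\begin{proof}
We may assume that $F_b\neq\varnothing$ and $\dim Y>0$. Restriction to a general line preserves the type of a polynomial. Choose a parametrized line $\ell\colon\CC\to Y$ that preserves the types of all $f_\alpha f_\beta(b,\cdot)$. Then the degree and the number of distinct roots of $f_\alpha f_\beta(b',\ell'(t))$ take their generic values at $(b',\ell')=(b,\ell)$. By semicontinuity, they are constant in an analytic neighborhood of $(b,\ell)$. Thus, in a small neighborhood, no root of $f_\alpha f_\beta$ splits and no root comes in from infinity. Any two roots of $f$ are roots of a common $f_\alpha f_\beta$, so the same holds for $f$.

Consequently, the punctured lines $\ell'^{-1}(F_{b'})$ form a trivial fibration near $(b,\ell)$, and
\[
\dim H^0(F_b,\cL)\le\dim H^0(\ell^{-1}(F_b),\cL)=\dim H^0(\ell'^{-1}(F_{b'}),\cL).
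\]
For general $(b',\ell')$, the fundamental group of the punctured line surjects onto $\pi_1(F_{b'})$ by Zariski's theorem \cite{HL}. Then the right side equals $\dim H^0(F_{b'},\cL)$.
\end{proof}

\section{Sym-invariant Chains and Alexander Duality}\label{sec:chains}

\subsection{Chains of varieties}

Let $\FI$ be the category of finite sets and injections. For a functor $F$ on $\FI$ we write $F_n=F_{[n]}$. The \emph{shift} of $F$ by a finite set $T$ is the functor $(\Sigma^TF)_S=F_{T\sqcup S}$.

\begin{definition}\label{def:chain}
A \emph{$\Sym$-invariant chain of varieties}, or \emph{chain}, is a contravariant functor $X$ from $\FI$ to varieties. It is \emph{generated in width at most $k$} if
\[
X_S\longrightarrow\prod_{\sigma\subseteq S,\ |\sigma|\le k}X_\sigma
\]
is a closed immersion for every $S$. It is \emph{finitely generated} if this holds for some $k$. It is \emph{admissible} if it is finitely generated, $X_\varnothing$ is integral or empty, and all maps $X_{S\sqcup\{a\}}\to X_S$ are flat with integral or empty fibers.
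\end{definition}

Under a flat map with integral or empty fibers, the preimage of an integral subvariety is empty or integral of the same codimension. Hence, in an admissible chain, each $X_S$ is integral or empty, and all maps $X_{S'}\to X_S$ are flat with integral or empty fibers. Shifts of admissible chains are admissible.

An \emph{$\FI$-module} is a functor from $\FI$ to finite-dimensional $\QQ$-vector spaces. It is \emph{finitely generated} if there is a finite set of elements that lies in no proper submodule. We use the following properties (see \cite{CEF,CEFN}).

\begin{fact}\label{fact:FI}
Submodules, quotients and extensions of finitely generated $\FI$-modules are finitely generated. An $\FI$-module $M$ is finitely generated if and only if $\Sigma^TM$ is. In this case, the module $S\mapsto\bigoplus_{u\colon T\hookrightarrow S}M_{S-u(T)}$ is finitely generated, $\dim M_n$ is eventually a polynomial in $n$, and the multiplicity in $M_n$ of the irreducible representation indexed by $(n-|\lambda|,\lambda)$ is independent of $n$ for $n\gg0$, uniformly in $\lambda$.
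\end{fact}

For a closed subset $D$ of an integral variety $Y$, set $\HH^j_D(Y)=H^{\BM}_{2\dim Y-j}(D;\QQ)$. There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\HH^j_D(Y)\to\HH^j(Y)\to\HH^j(Y-D)\to\HH^{j+1}_D(Y)\to\cdots
\end{equation}
if $D\ne Y$. A flat morphism of relative dimension $e$ induces a pullback on Borel--Moore homology that raises degrees by $2e$. It is compatible with composition, with pushforward along closed immersions, and with \eqref{eq:les} (see \cite[XVIII, 2.9]{SGA} and \cite{Ve2}). For smooth varieties, these groups and maps are the usual cohomology groups, with or without supports, and the usual pullbacks. Thus $\HH^j(X)$ is an $\FI$-module for every admissible chain $X$.

\subsection{Boundaries}

\begin{definition}
Let $X$ be a chain, and let $Z_\alpha\subseteq X_{T_\alpha}$ be finitely many nowhere dense closed subsets. A \emph{cylinder} over $Z_\alpha$ is its preimage in $X_S$ under the map given by an injection $T_\alpha\hookrightarrow S$. The \emph{boundary generated by} the $Z_\alpha$ is the family $D=(D_S)$, where $D_S$ is the union of all these cylinders in $X_S$.
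\end{definition}

The complement $X-D$ is again a chain, and it is admissible if $X$ is. In this case, flat pullback followed by enlargement of the support makes $\HH^j_D(X)$ an $\FI$-module, and \eqref{eq:les} becomes an exact sequence of $\FI$-modules. The shift of a boundary is a boundary.

\begin{example}
Let $I_n$ be generated by the orbits of finitely many nonconstant squarefree monomials $\mathbf m$. Then $V(I_n^\vee)$ is the boundary generated by the coordinate subspaces on which all variables dividing some $\mathbf m$ vanish. Boundaries are thus a nonlinear version of the Alexander duals studied in \cite{ABJNP}.
\end{example}

The following proposition allows us to argue by induction on the degree. Its proof is in the spirit of \cite{Pe}.

\begin{prop}\label{prop:boundary}
Fix $i\ge0$, and assume that $\HH^j(Y)$ is finitely generated for all admissible chains $Y$ and all $j<i$. Let $D$ be a boundary in an admissible chain $X$. Then $\HH^j_D(X)$ is finitely generated for $j\le i+1$. Consequently, $\HH^i(X)$ is finitely generated if and only if $\HH^i(X-D)$ is.
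\end{prop}

\begin{proof}
Let $D$ be generated by integral subvarieties $Z_\alpha\subseteq X_{T_\alpha}$ of codimension at least $c\ge1$. We use descending induction on $c$. If $2c>i+1$, the modules in question vanish.

Let $D'$ be generated by the $Z_\alpha$ of codimension greater than $c$, together with the intersections of two distinct cylinders of codimension $c$ that come from injections $T_\alpha,T_\beta\hookrightarrow T$ whose images cover $T$. Up to isomorphism there are finitely many such intersections. They have codimension greater than $c$, because nonempty cylinders are irreducible. By induction and the exact sequence
\[
\HH^j_{D'}(X)\to\HH^j_D(X)\to\HH^j_{D-D'}(X-D'),
\]
it suffices to treat the last term.

For each $Z_\alpha$ of codimension $c$, define an admissible chain $Y^\alpha$ by
\[
Y^\alpha_S=\big(X_{T_\alpha\sqcup S}\times_{X_{T_\alpha}}Z_\alpha\big)-D'_{T_\alpha\sqcup S}.
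\]
Each injection $u\colon T_\alpha\hookrightarrow S$ identifies $Y^\alpha_{S-u(T_\alpha)}$ with a closed subset of $D_S-D'_S$. These subsets cover $D_S-D'_S$. By the choice of $D'$, any two of them are equal or disjoint. Hence pushforward gives a surjection
\[
\bigoplus_\alpha\ \bigoplus_{u\colon T_\alpha\hookrightarrow S}\HH^{j-2c}\big(Y^\alpha_{S-u(T_\alpha)}\big)\longrightarrow\HH^j_{D-D'}(X-D')_S.
\]
It commutes with flat pullback, so it is a map of $\FI$-modules. As $j-2c<i$, its source is finitely generated by assumption and Fact~\ref{fact:FI}. The last assertion follows from \eqref{eq:les}.
\end{proof}

\section{Hypergraphs of Local Systems}\label{sec:vanishing}

This section proves the vanishing theorem. No symmetry is assumed.

\begin{notation}
Let $S$ be a finite set of \emph{vertices}. A \emph{labeled space} on $S$ is an affine space with a system of coordinates, each labeled by a subset of $S$. A coordinate \emph{touches} $A\subseteq S$ if its label meets $A$.

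A \emph{factor} is a pair $g=(f,\cL)$, where $f$ is a polynomial and $\cL$ is a finite local system on $\{f\ne0\}$. We multiply factors by $(f,\cL)(f',\cL')=(ff',\cL\otimes\cL')$, and write $H^j(g)$ and $\nu(g)$ for the invariants of $\cL$ on $\{f\neq0\}$. They do not change under pullback along a coordinate projection. A factor or a closed subset is \emph{supported on} $\sigma\subseteq S$ if it is pulled back from the space of the coordinates whose labels lie in $\sigma$. It \emph{avoids} $A$ if it is supported on $S-A$.

To \emph{double} a labeled space along $A$, keep one copy of each coordinate that does not touch $A$, and take two copies of all the others. The result is a labeled space on $(S-A)\sqcup A^0\sqcup A^1$. A factor $g$ has two pullbacks to it, and we denote their product by $\delta_Ag$. Theorem~\ref{thm:CS} gives
\begin{equation}\label{eq:CS}
\nu(gh)\ge\tfrac12\,\nu(\delta_Ag)\qquad\text{whenever $h$ avoids $A$.}
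\end{equation}
\end{notation}

\begin{definition}
Let $g$ be a factor supported on $\tau=\{v_1,\dots,v_k\}$. Set $\square g=\delta_{v_k}\cdots\delta_{v_1}g$. This is a product of $2^k$ copies $g^\omega$ of $g$, indexed by $\omega\in\{0,1\}^\tau$, and it does not depend on the order of the vertices. We say that $g$ is \emph{uniform} on $\tau$ if $H^0(\square g)=0$.
\end{definition}

\begin{example}
Let $x$ and $y$ be labeled by $\{1\}$ and $\{2\}$. Let $f(x,y)$ be irreducible, and let $\cL$ be the rank one local system of $\sqrt f$. Then $\square(f,\cL)$ is the local system of
\[
\sqrt{f(x^0,y^0)f(x^0,y^1)f(x^1,y^0)f(x^1,y^1)}.
\]
So $(f,\cL)$ is uniform on $\{1,2\}$ exactly when $f$ involves both variables.
\end{example}

\begin{lemma}\label{lem:uniform}
Let $g$ be uniform on $\tau$. For each $v\in\tau$, let $h_v$ be a factor that avoids $v$. Then $H^0\big(g\prod_vh_v\big)=0$.
\end{lemma}

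\begin{proof}
Apply \eqref{eq:CS} with $A=\{v\}$ for each $v\in\tau$ in turn, discarding the copies of $h_v$ at that step. This gives $\nu(g\prod_vh_v)\ge2^{-|\tau|}\nu(\square g)>0$.
\end{proof}

\begin{theorem}[Vanishing Theorem]\label{thm:vanishing}
Let $k\ge1$, and consider a labeled space on $S$ in which no label is empty. For each $\sigma\subseteq S$ with $|\sigma|\le k$, let $g_\sigma$ be a factor supported on $\sigma$. Assume that there are pairwise disjoint $k$-subsets $\tau_1,\dots,\tau_m$ such that each $g_{\tau_l}$ is uniform on $\tau_l$. Then
\[
\nu\Big(\prod_\sigma g_\sigma\Big)\ \ge\ \frac{m}{k\,2^{k-1}}.
\]
\end{theorem}

\begin{proof}
We divide the argument into four steps.
\smallskip

(I) Partition $\tau_1\cup\dots\cup\tau_m$ into sets $A_1,\dots,A_k$, each containing one vertex of every $\tau_l$. Write $A_k\cap\tau_l=\{a_l\}$. Apply \eqref{eq:CS} successively to $A_1,\dots,A_{k-1}$, discarding at step $t$ all copies of the $g_\sigma$ with $\sigma\cap A_t=\varnothing$. We obtain
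\[
\nu\Big(\prod_\sigma g_\sigma\Big)\ge2^{-(k-1)}\,\nu(G_1\cdots G_m\,h),
\]
where the right side involves only copies of those $g_\sigma$ for which $\sigma$ meets each of $A_1,\dots,A_{k-1}$. Such a set $\sigma$ has at most one vertex in $A_k$. We have collected the copies with $a_l\in\sigma$ in $G_l$, and those with $\sigma\cap A_k=\varnothing$ in $h$. Denote the copies in $G_l$ by $g_\alpha=(f_\alpha,\cL_\alpha)$. They are supported on pairwise distinct $k$-sets $\sigma_\alpha$ that contain $a_l$. It remains to show that $\nu(G_1\cdots G_mh)\ge m/k$.

Let $B$ be the space of the coordinates that do not touch $A_k$. Let $Y_l$ be the space of the coordinates whose labels meet $A_k$ exactly in $a_l$. Then $h$ is pulled back from $B$, and $G_l$ is pulled back from $B\times Y_l$. For $b\in B$, let $G_l(b)$ be the restriction of $G_l$ to $\{b\}\times Y_l$. Call $l$ \emph{bad at $b$} if $H^0(G_l(b))\neq0$, and let $N(b)$ be the number of bad indices. By the K\"unneth formula, the cohomology of $G_1\cdots G_m$ on the fiber over $b$ vanishes in degrees below $m-N(b)$.
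\smallskip

(II) Let $P_l$ be the set of all copies of the vertices of $\tau_l$. Let $B_l(b)\subseteq B$ be the affine subspace of the points that agree with $b$ in all coordinates not touching $P_l$. We claim that $l$ is not bad at a general point of $B_l(b)$.

Suppose otherwise. Then the spaces $H^0(G_l(b'))$ form a nonzero finite local system on a dense principal open subset of $B_l(b)$. Its dual defines a factor $h'$ on $B_l(b)\times Y_l$ that avoids $a_l$ and satisfies $H^0(G_lh')\ne0$. Fix one copy $g_{\alpha_0}$ of $g_{\tau_l}$ in $G_l$. No label is empty, so every coordinate involved in $g_{\alpha_0}$ touches $P_l$ and is a coordinate of $B_l(b)\times Y_l$. Thus $g_{\alpha_0}$ is uniform on this space. Each of the other $g_\alpha$ in $G_l$ avoids some vertex of $\sigma_{\alpha_0}$, and so does $h'$. This contradicts Lemma~\ref{lem:uniform}.
\smallskip

(III) For factors $g_\alpha,g_\beta$ in $G_l$, let $Z_{l,\alpha,\beta}$ be the set of all $b\in B$ such that the type of $f_\alpha f_\beta(b,\cdot)$ on $Y_l$ differs from its type at a general point of $B_l(b)$. This set is constructible, and it meets every subspace $B_l(b)$ in a nowhere dense subset. Membership in it depends only on the coordinates with labels in $\sigma_\alpha\cup\sigma_\beta$. The latter set meets at most $2k-1$ of the sets $P_1,\dots,P_m$, one of which is $P_l$. By Step (II) and the Rigidity Lemma~\ref{lem:rigidity}, applied over $B_l(b)$, if $l$ is bad at $b$, then $b\in Z_{l,\alpha,\beta}$ for some $\alpha$ and $\beta$.

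Let $N(b)\ge N$. Choosing greedily, we find bad indices $l_1,\dots,l_s$ with $s\ge N/(2k-1)$ and sets $Z_j=Z_{l_j,\alpha_j,\beta_j}$ containing $b$, such that $P_{l_j}$ is disjoint from $\sigma_{\alpha_t}\cup\sigma_{\beta_t}$ for all $t<j$. Then $Z_1\cap\dots\cap Z_{j-1}$ is a union of subspaces of the form $B_{l_j}(b')$, and $Z_j$ is nowhere dense in each of them. So each $Z_j$ lowers the dimension of the intersection, and $Z_1\cap\dots\cap Z_s$ has codimension at least $s$. There are only finitely many such intersections. Therefore
\[
\codim\{b\in B\mid N(b)\ge N\}\ \ge\ \frac N{2k-1}.
\]

(IV) Apply Notation~\ref{not:strata} to the factor $G_1\cdots G_m$ over $B$. Let $Z$ be a stratum, and let $N$ be the minimum of $N(b)$ on $Z$. Then $c(Z)\ge m-N$ by Step (I), and $2k\codim Z\ge N$ by Step (III). Hence
\[
k\big(2\codim Z+c(Z)\big)\ge 2k\codim Z+c(Z)\ge m.
\]
Lemma~\ref{lem:fibers} gives $\nu(G_1\cdots G_mh)\ge m/k$, as required.
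\end{proof}

We also need to remove closed subsets that involve more than $k$ vertices.

\begin{cor}\label{cor:vanishing}
For all $i$, $k$ and $r$ there is an integer $m_0(i,k,r)$ with the following property. In the setting of Theorem~\ref{thm:vanishing}, write $\prod_\sigma g_\sigma=(f,\cL)$ and $U=\{f\ne0\}$. Let $D$ be a finite union of closed subsets, each supported on at most $r$ vertices. If $m\ge m_0(i,k,r)$, then $H^j(U-D,\cL)=0$ for all $j\le i$.
\end{cor}

\begin{proof}
We use induction on $i$, the case $i<0$ being trivial. We may assume that $D$ is nowhere dense. By Theorem~\ref{thm:vanishing}, it suffices to show that $H^j_{D\cap U}(U,\cL)=0$ for $j\le i+1$ when $m$ is large.

Set $D^1=D$ and $r_c=2^{c-1}r$. Suppose that $D^c$ is a finite union of irreducible closed sets of codimension at least $c$, each supported on at most $r_c$ vertices. Let $D^{c+1}$ be the union of those of codimension greater than $c$, of the singular loci of those of codimension $c$, and of the intersections of two distinct ones of codimension $c$. Then $D^{c+1}$ has the same property with $c+1$ in place of $c$.

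The set $(D^c-D^{c+1})\cap U$ is a disjoint union of smooth varieties $W$ of codimension $c$. Each $W$ is open in the product of an affine space and a smooth irreducible variety $Z$, where $Z$ lies in the space of the coordinates with labels in some set $C$ with $|C|\le r_c$. Consider a fiber of $W\to Z$. Delete $C$ from all labels, and multiply the factors whose supports become equal. This is again the setting of the corollary, now with $r_{c+1}$ in place of $r$. The $\tau_l$ disjoint from $C$ keep their factors, and there are at least $m-r_c$ of them. If $m\ge r_c+m_0(i-1,k,r_{c+1})$, then induction and Lemma~\ref{lem:fibers} give $H^j(W,\cL)=0$ for $j\le i-1$. By the Thom isomorphism, the cohomology with supports in $W$ vanishes in degrees at most $i+1$. For $2c>i+1$ this holds with no condition on $m$, and the claim follows.
\end{proof}

\section{\'Etale Coordinates}\label{sec:coordinates}

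We now show that any chain of integral varieties is generically a finite cover of a chain of affine spaces. The first lemma is of the same kind as the shift theorems in \cite{Na,DEF} and the growth theorem for symmetric matroids in \cite{Ka}.

An \emph{$\FI$-field} is a functor $K$ from $\FI$ to finitely generated extension fields of $\CC$. It is \emph{generated in width at most $k$} if each $K_S$ is the compositum of its subfields $K_\sigma$ with $|\sigma|\le k$. This property passes to shifts.

\begin{lemma}\label{lem:fields}
Let $K$ be an $\FI$-field generated in width at most $k$. After a shift, the following hold.
\begin{enumerate}[(a)]
\item For $0\le j\le k$ there is a finite tuple $\xi_j$ of $\Sym(j)$-invariant elements of $K_j$ such that, for every $S$, the induced tuples $\xi_\sigma\subseteq K_\sigma$ with $\sigma\subseteq S$ together form a transcendence basis of $K_S$ over $\CC$.
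\item The fields $K_{S\sqcup\{a\}}$ and $K_{S\sqcup\{b\}}$ are linearly disjoint over $K_S$ in $K_{S\sqcup\{a,b\}}$. In particular, $K_S$ is algebraically closed in $K_{S\sqcup\{a\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear. Let $k\ge1$ and $\tau=[k]$. For a set $T$ disjoint from $\tau$, let $L_T$ be the compositum of the fields $K_{T\sqcup(\tau-v)}$ with $v\in\tau$. It contains every $K_\sigma$ with $\sigma\subseteq T\sqcup\tau$, $|\sigma|\le k$ and $\sigma\neq\tau$. Hence $K_{T\sqcup\tau}=L_TK_\tau$.

The transcendence degree of $K_{T\sqcup\tau}$ over $L_T$ is therefore non-increasing in $|T|$. After a shift, it is constant. Since $K_\tau$ is algebraic over its $\Sym(k)$-invariants, it has a transcendence basis $\xi_\tau$ over $L_\varnothing$ consisting of invariants. This is then a transcendence basis of $K_{T\sqcup\tau}$ over $L_T$ for every $T$. The degree $[K_{T\sqcup\tau}:L_T(\xi_\tau)]$ is finite and non-increasing in $|T|$, so after another shift it is constant as well. Thus $K_\tau$ and $L_T$ are linearly disjoint over $L_\varnothing$ for all $T$.

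Now let $K'_S$ be the compositum of the $K_\sigma$ with $\sigma\subseteq S$ and $|\sigma|<k$, and let $\tau_1,\dots,\tau_N$ be the $k$-subsets of $S$. By the above, the $\xi_{\tau_l}$ form a transcendence basis of $K_S$ over $K'_S$, and the map
\begin{equation}\label{eq:free}
K'_S\otimes_{K'_{\tau_1}}K_{\tau_1}\otimes_{K'_{\tau_2}}\cdots\otimes_{K'_{\tau_N}}K_{\tau_N}\longrightarrow K_S
\end{equation}
is injective. The field of fractions of its image is $K_S$.

By induction, some shift $\Sigma^TK'$ satisfies (a) and (b). We obtain (a) for $\Sigma^TK$ by adding each $\xi_{\tau_l}$, for $\tau_l\subseteq T\sqcup S$, to the tuple indexed by $\tau_l-T$. For (b), let $S\supseteq T$. Then $K'_{S\sqcup\{a\}}\otimes_{K'_S}K'_{S\sqcup\{b\}}$ embeds in $K'_{S\sqcup\{a,b\}}$. Tensor it with the fields $K_{\tau_l}$ for which $\tau_l$ lies in $S\sqcup\{a\}$ or in $S\sqcup\{b\}$. By \eqref{eq:free}, the resulting ring embeds in $K_{S\sqcup\{a,b\}}$, and $K_{S\sqcup\{a\}}\otimes_{K_S}K_{S\sqcup\{b\}}$ is a localization of it. This proves linear disjointness. In particular, $K_{S\sqcup\{a\}}\otimes_{K_S}K_{S\sqcup\{a\}}$ is a domain, which gives the last assertion.
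\end{proof}

\begin{definition}
A \emph{polynomial chain} is a chain of the form $\bA_S=\prod_{\sigma\subseteq S}\CC^{d_{|\sigma|}}$, where almost all $d_j$ are zero. We regard $\bA_S$ as a labeled space on $S$. A shift $\Sigma^T\bA$ is again a polynomial chain, with the label $\sigma$ replaced by $\sigma-T$. An \emph{\'etale chart} of a chain $X$ is a finite \'etale morphism of chains $\pi\colon X\to U$, where $U$ is the complement of a boundary in a polynomial chain.
\end{definition}

\begin{prop}\label{prop:chart}
Let $X$ be a chain of integral varieties with dominant maps, generated in width at most $k$. After a shift and the removal of a boundary, $X$ has an \'etale chart $\pi\colon X\to U\subseteq\bA$ with the following properties.
\begin{enumerate}[(a)]
\item $U_S$ is defined by the non-vanishing of polynomials $f_\sigma$ on $\bA_\sigma$, for $\sigma\subseteq S$ with $|\sigma|\le k$.
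\item $\pi_{S*}\QQ$ is a direct summand of the tensor product of the pullbacks of the local systems $\pi_{\sigma*}\QQ$ with $\sigma\subseteq S$ and $|\sigma|\le k$.
\item The general fiber of $X_{S\sqcup\{a\}}\to X_S$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:fields} to the function fields $K_S$ of the $X_S$. The tuples $\xi_\sigma$ define generically finite dominant rational maps $X_S\dashrightarrow\bA_S$ to a polynomial chain, compatible with injections. For $j\le k$, choose a nonzero $\Sym(j)$-invariant polynomial $f_j$ on $\bA_j$ such that the normalization $N_j$ of $\{f_j\ne0\}$ in $K_j$ is \'etale over $\{f_j\neq0\}$ and is an open subvariety of $X_j$. Then $N_j$ is stable under $\Sym(j)$. Remove the boundary generated by the sets $X_j-N_j$, and define $U$ as in (a).

Now $X_S$ is a closed subvariety of $\prod_\sigma N_\sigma$. It is therefore closed in the fiber product over $U_S$ of the covers $N_\sigma\times_{\bA_\sigma}U_S$. This fiber product is finite \'etale over $U_S$, and $X_S$ is integral of dimension $\dim U_S$. So $X_S$ is one of its connected components. Thus $\pi$ is finite \'etale. The same argument applies with $X_\sigma\times_{U_\sigma}U_S$ in place of $N_\sigma\times_{\bA_\sigma}U_S$, which gives (b). Part (c) follows from Lemma~\ref{lem:fields}(b).
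\end{proof}

\section{Finite Generation}\label{sec:main}

Given an \'etale chart, we have $H^i(X_S)=H^i(U_S,\pi_{S*}\QQ)$. We will use the vanishing theorem to lower, one step at a time, the width of the local systems that contribute to this group.

\begin{notation}
A \emph{germ} on $\bA_S$ is a finite local system on a dense open subset, considered up to shrinking the subset. A \emph{list of width $k$} on $\bA$ is a tuple $\cR=(\cR_0,\dots,\cR_k)$, where $\cR_j$ is a finite $\Sym(j)$-stable set of isomorphism classes of irreducible germs on $\bA_j$ that contains the trivial germ and all constituents of tensor products of its members. Any finite set of irreducible germs on $\bA_j$ lies in such a set $\cR_j$, because the germs and their translates factor through a common finite Galois group. We write $\cR_\sigma$ for the corresponding set of germs on $\bA_\sigma$, and we omit pullbacks from the notation.

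An irreducible germ on $\bA_S$ is \emph{$\cR$-local} if it is a constituent of a product
\begin{equation}\label{eq:local}
\bigotimes_{\sigma\subseteq S,\ |\sigma|\le k}\rho_\sigma\qquad\text{with }\rho_\sigma\in\cR_\sigma.
\end{equation}
Constituents of tensor products and of pullbacks of $\cR$-local germs are $\cR$-local.

For an \'etale chart $\pi\colon X\to U\subseteq\bA$, let $\cP^\cR_S\subseteq\pi_{S*}\QQ$ be the sum of all irreducible $\cR$-local subsystems. It is a direct summand. Hence $M^\cR_S=H^i(U_S,\cP^\cR_S)$ defines an $\FI$-submodule $M^\cR$ of $H^i(X)$.
\end{notation}

\begin{prop}\label{prop:lists}
Fix $i\ge0$, and assume that $\HH^j(Y)$ is finitely generated for all admissible chains $Y$ and all $j<i$. Let $X$ be an admissible chain with an \'etale chart $\pi\colon X\to U\subseteq\bA$. Then $M^\cR$ is finitely generated for every list $\cR$.
\end{prop}

\begin{proof}
First note that we are free to remove a boundary $D$ from $U$, and its preimage from $X$. Indeed, $H^j_D(U,\cP^\cR)$ is a submodule of $H^j_{\pi^{-1}(D)}(X)$, and so it is finitely generated for $j\le i+1$ by Proposition~\ref{prop:boundary}. Thus the kernel and the cokernel of the restriction map on $M^\cR$ are finitely generated.

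We use induction on the width $k$ of $\cR$. Let $k=0$. Then each $\cR$-local germ is pulled back from a germ $\rho$ on $\bA_\varnothing$. The map $X_S\to X_\varnothing$ is smooth with connected fibers, so sections of $\rho^\vee$ over dense open subsets of $X_S$ descend. This means that $\Hom(\rho,\pi_{S*}\QQ)=\Hom(\rho,\pi_{\varnothing*}\QQ)$ as germs. Hence $\cP_S^\cR$ lies in the pullback of $\pi_{\varnothing*}\QQ$, and $M^\cR$ is a submodule of $H^i(X_\varnothing\times_{U_\varnothing}U)$. The chain $X_\varnothing\times_{U_\varnothing}U$ is the complement of a boundary in the admissible chain $X_\varnothing\times_{\bA_\varnothing}\bA$, whose cohomology is constant. So Proposition~\ref{prop:boundary} settles this case.

Now let $k\ge1$. We proceed in three steps.
\smallskip

(I) Choose nonzero $\Sym(j)$-invariant polynomials $f_j$ such that all members of $\cR_j$ are defined on $\{f_j\ne0\}$. We regard each $\rho\in\cR_j$ as the factor $(f_j,\rho)$. For $z\in\bA_\varnothing$, let $\rho_z$ be its restriction to the fiber over $z$. Shrink $U$ so that no $f_\sigma$ vanishes on it, and so that $\dim H^0(\square\rho_z)$ is constant for $z\in U_\varnothing$, for every $\rho\in\cR_k$. Call $\rho$ \emph{uniform} if this constant is zero.

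We claim that a non-uniform $\rho\in\cR_k$ is a constituent of a tensor product of germs on the spaces $\bA_\sigma$ with $\sigma\subsetneq[k]$. Doubling does not affect the coordinates with empty label. So the spaces $H^0(\square\rho_z)$ form a nonzero germ $\cV$ on $\bA_\varnothing$, with an injection $\cV\to\square\rho=\bigotimes_\omega\rho^\omega$. Assign general complex values to all coordinates of the doubled space except those of the copy $\omega=0$ of $\bA_k$. Then $\rho^0$ restricts to $\rho$. For $\omega\ne0$, the copy $\rho^\omega$ restricts to a germ $\theta_\omega$ on $\bA_\sigma$, where $\sigma=\{v\mid\omega_v=0\}\subsetneq[k]$. We obtain an injection $\cV\to\rho\otimes\bigotimes_{\omega\ne0}\theta_\omega$. Since $\rho$ is irreducible and all germs are self-dual, $\rho$ is a constituent of $\cV\otimes\bigotimes_{\omega\neq0}\theta_\omega$. This proves the claim.
\smallskip

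(II) There is an integer $r$ such that every $\bA_S-U_S$ is a union of closed sets supported on at most $r$ vertices. Let $m=m_0(i,k,r)$ be given by Corollary~\ref{cor:vanishing}, and fix a set $T$ with $km$ elements. Choose a list $\cR'$ of width $k-1$ on $\Sigma^T\bA$ that contains the following finitely many germs:
\begin{itemize}
\item the pullbacks of the members of $\cR_{T'\sqcup[j]}$, for $T'\subseteq T$ and $j\le k-1$ with $|T'|+j\le k$;
\item the pullbacks of the constituents of the germs $\cV$ and $\theta_\omega$ found in Step (I).
\end{itemize}
Consider a product \eqref{eq:local} on $\bA_{T\sqcup S'}$. If every $k$-set $\tau$ with uniform $\rho_\tau$ meets $T$, then all constituents of this product are $\cR'$-local. Indeed, each $\rho_\sigma$ either satisfies $|\sigma-T|\le k-1$ or is covered by the claim in Step (I).

By induction on $k$, applied to the chart $\Sigma^T\pi$, the submodule $M^{\cR'}$ of $\Sigma^TH^i(X)$ is finitely generated. Let $N$ be the $\FI$-submodule of $H^i(X)$ generated by a finite generating set of $M^{\cR'}$. Then $N_S$ contains the image of $M^{\cR'}_{S'}$ under every bijection $T\sqcup S'\to S$.
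\smallskip

(III) Let $|S|\ge km$, and let $\rho\subseteq\cP^\cR_S$ be irreducible with $H^i(U_S,\rho)\ne0$. Then $\rho$ is a direct summand of a product \eqref{eq:local} on $U_S$. Suppose that there are $m$ disjoint $k$-sets $\tau$ with uniform $\rho_\tau$. By Corollary~\ref{cor:vanishing}, the product has no cohomology in degrees at most $i$ on any fiber of $U_S\to U_\varnothing$. By Lemma~\ref{lem:fibers}, the same holds on $U_S$, which is a contradiction.

Thus a maximal family of disjoint $k$-sets with uniform $\rho_\tau$ has fewer than $m$ members. Its union meets every $k$-set with uniform $\rho_\tau$, and we can choose a bijection $T\sqcup S'\to S$ such that the image of $T$ contains this union. By Step (II), $\rho$ is then $\cR'$-local, and so $H^i(U_S,\rho)\subseteq N_S$.

The space $M^\cR_S$ is the sum of the spaces $H^i(U_S,\rho)$. Hence $M_S^\cR\subseteq N_S$ whenever $|S|\ge km$, and $M^\cR$ is finitely generated by Fact~\ref{fact:FI}.
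\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $i$ that $\HH^i(X)$ is finitely generated for all admissible chains $X$. If some $X_S$ is empty, then $X_n$ is empty for $n\gg0$, and we are done. Otherwise all maps of $X$ are dominant, being flat. By Fact~\ref{fact:FI} and Proposition~\ref{prop:boundary}, we may shift $X$ and remove a boundary. So we may assume that $X$ has an \'etale chart as in Proposition~\ref{prop:chart}. Choose a list $\cR$ of width $k$ that contains the constituents of $\pi_{j*}\QQ$ for all $j\le k$. By Proposition~\ref{prop:chart}(b), we have $\cP_S^\cR=\pi_{S*}\QQ$ for all $S$. Therefore $\HH^i(X)=M^\cR$, and Proposition~\ref{prop:lists} applies. The remaining assertions follow from Fact~\ref{fact:FI}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ideals}]
The varieties $V(I_n)$ form a chain generated in width at most $d$, and a sufficiently large shift of it is admissible. Apply Theorem~\ref{thm:main} to this shift, and use Alexander duality.
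\end{proof}

\section{An Application to Prime Ideals}

We show that every chain of integral varieties with dominant maps is admissible on a dense open subset, up to a shift.

\begin{prop}\label{prop:generic}
Let $X$ be a finitely generated chain of integral varieties with dominant maps. After a shift and the removal of a boundary, $X$ is an admissible chain of smooth varieties.
\end{prop}

\begin{proof}
We may assume that $X$ has an \'etale chart as in Proposition~\ref{prop:chart}. Then all $X_S$ and all maps are smooth, and it remains to make the fibers connected.

Write $\bA_{S\sqcup\{a\}}=\bA_S\times Y$. For $b\in U_S$, the fiber $F_b$ of $U_{S\sqcup\{a\}}\to U_S$ is defined by the non-vanishing of the $f_\sigma(b,\cdot)$ with $a\in\sigma$. For two such sets $\sigma,\sigma'$, the polynomial $f_\sigma f_{\sigma'}(b,\cdot)$ has its generic type as long as the image of $b$ avoids a certain nowhere dense closed subset of $\bA_{(\sigma\cup\sigma')-a}$. Up to isomorphism there are finitely many pairs $\sigma,\sigma'$. So these closed sets generate a boundary $D$.

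Let $b\in U_S-D_S$ with $F_b\ne\varnothing$, and let $e$ be the degree of $\pi_S$. The number of connected components of the fiber of $X_{S\sqcup\{a\}}\to U_S$ over $b$ is $\dim H^0(F_b,\pi_*\QQ)$. For general $b$ this number is $e$, by Proposition~\ref{prop:chart}(c). By the Rigidity Lemma~\ref{lem:rigidity}, it is at most $e$ for our $b$. On the other hand, the map $X_{S\sqcup\{a\}}\to X_S\times_{U_S}U_{S\sqcup\{a\}}$ is finite \'etale with irreducible target, and hence surjective. So each of the $e$ points of $X_S$ over $b$ has a nonempty fiber, and all these fibers are connected. After removing $\pi^{-1}(D)$, every fiber is empty or an open subset of a smooth connected variety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The varieties $X_n=V(I_n)$ form a finitely generated chain of integral varieties. Its maps are dominant because $I_n=I\cap R_n$. By Proposition~\ref{prop:generic}, there are a finite set $T$ and finitely many nowhere dense closed sets $Z_\alpha\subseteq X_{T\sqcup T_\alpha}$ such that the boundary they generate in $\Sigma^TX$ has a smooth admissible complement. For each $\alpha$, choose a polynomial outside $I$ that vanishes on $Z_\alpha$, and let $X^\circ$ be defined by these polynomials. Then $\Sigma^TX^\circ$ is obtained from that complement by removing a further boundary. So it is smooth and admissible, and we conclude by Theorem~\ref{thm:main} and Fact~\ref{fact:FI}.
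\end{proof}

We close with a family of admissible chains of width two, and with two examples that delimit the hypotheses.

\begin{example}\label{ex:covers}
Let $C\to\CC$ be a finite morphism from an integral curve. Let $\Delta\subset\CC$ be a finite set outside which it is \'etale, and let $G$ be its monodromy group. By the Riemann existence theorem, every finite group occurs. Let $q$ be a nondegenerate quadratic form on $\CC^3$. Define $X_n$ as the scheme of all tuples consisting of distinct points $x_1,\dots,x_n\in\CC^3$ and, for each unordered pair $\{s,t\}$, a point $y_{st}\in C$ lying over $q(x_s-x_t)$.

The maps $X_{n+1}\to X_n$ are flat. Each fiber is a finite flat cover of $\CC^3-\{x_1,\dots,x_n\}$, \'etale outside the quadrics $q(x-x_s)=\lambda$ with $\lambda\in\Delta$. These quadrics are irreducible and pairwise distinct. For fixed $s$, the meridians around them act only on the $s$-th factor of the cover, and they normally generate $G$ there. Hence the monodromy group is $G^n$, and the fiber is integral. So $X$ is admissible.

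Removing the boundary on which some $q(x_s-x_t)$ lies in $\Delta$, we obtain smooth \'etale covers with monodromy group $G^{\binom n2}$. By Theorem~\ref{thm:main}, each Betti number of these covers is eventually a polynomial in $n$.
\end{example}

\begin{example}\label{ex:sharp}
(i) Let $X_n\subset\CC^{2n+1}$ be defined by $y_j^2-1=tx_j$ for $j\in[n]$. This is a finitely generated chain of smooth irreducible varieties with smooth maps, but the fibers over $t=0$ are reducible. The divisor $t=0$ consists of $2^n$ disjoint affine spaces, and its complement is $\CC^*\times\CC^n$. The sequence \eqref{eq:les} gives $\dim H^2(X_n)=2^n-1$.

(ii) Let $X_n\subset\CC^n$ be the set on which no sum $\sum_{j\in\sigma}x_j$ with $\varnothing\ne\sigma\subseteq[n]$ vanishes. The maps are smooth with connected fibers, but the chain is not finitely generated. Here $\dim H^1(X_n)=2^n-1$.
\end{example}

\end{document}
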